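# Upwind discontinuous Galerkin methods converge with optimal order on random unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For advection-dominated problems, discontinuous Galerkin (DG) methods of degree $p$ converge in $L^2$ with order $p+\frac12$. This is sharp on specially designed meshes, yet order $p+1$ is routinely observed on unstructured ones. We prove order $p+1$ in mean square on random unstructured meshes, including randomly perturbed triangulations and Voronoi meshes. The result holds for every degree and dimension and for Lipschitz velocity fields, uniformly in the diffusion coefficient throughout the advection-dominated regime. No relation between the mesh and the flow is assumed. The theorem covers the classical upwind method and hybridizable DG methods, including space-time discretizations on deforming domains.

## 1. Introduction

**Known results.** Johnson and Pitkäranta [JP] proved that the upwind DG method has $L^2$ error $O(h^{p+1/2})$ on shape-regular meshes. The same order holds uniformly for small diffusion. This was shown for DG by Ayuso and Marini [AM], for hybridizable DG (HDG) by Fu, Qiu and Zhang [FQZ], and for space-time HDG on deforming domains by Wang and Rhebergen [WR].

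Best approximation has order $p+1$. Peterson [Pe] and Richter [R2] constructed meshes on which half an order is really lost, but in practice the loss is rarely seen. This gap is a long-standing problem for stabilized methods; see [RS, JKN].

Order $p+1$ has been proved on:

- Cartesian meshes [LR, MSW, LSZ], recently with merged boundary cells and a modified flux [Li];
- semi-uniform triangulations [R1];
- simplicial meshes adapted to the flow, in which each cell has essentially one outflow facet [CDG, CDGQ, DM];
- uniform refinements of a fixed mesh, for $p=0$ [BGP].

Bakhvalov and Surnachev [BS] give conditional results for finite volume schemes on periodic meshes. They also recall a heuristic of Giles: the truncation error cancels on large scales and is damped on small ones. The probabilistic analysis in [DL] concerns deterministic meshes and gives order $\frac12$ for $p=0$. To our knowledge, for meshes that are neither structured nor adapted to the flow, nothing better than $p+\frac12$ was known in dimension at least two.

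**What is new.** We prove
$$\big(\mathbb E\|u-u_h\|_{L^2}^2\big)^{1/2}\le Ch^{p+1}\|u\|_{W^{p+2,\infty}}$$
for meshes generated by a local rule from independent random variables. The irregularities of the mesh have the size of the cells, and the scheme is not modified. Facets may be parallel to the flow, and the flow may have stagnation points and closed streamlines. If part of the boundary is characteristic, the norm carries a weight that vanishes there.

**Method.** We construct a corrector for the truncation error and bound its second moment at every location. The key step is an energy estimate with a weighted test function. The weight is an *operator on the probability space*, which measures how far upstream or downstream the mesh variables influencing a function lie. Transport always decreases this weight, and this produces a spectral gap.

Scalar weights are classical here [JNP, AM, WR]. Our weight is inspired by escape functions in hyperbolic dynamics [FS]. We also use the conjugation argument of [CT], resampling as in stochastic homogenization [ES, GO], and the combination of negative norms with difference quotients from [CLSS].

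## 2. Setting and results

Fix $n\ge2$ and $p\ge0$. Let $Q_y=y+[0,1)^n$ for $y\in\mathbb Z^n$. We write $\|\cdot\|_U$ for the norm of $L^2(U)$, and $\mathcal P_p$ for the polynomials of total degree at most $p$.

### 2.1 Meshes

A mesh is a partition into convex polytopes; hanging nodes are allowed. It is *$\Lambda$-regular* if each cell has diameter at most $\Lambda$ and contains a ball of radius $1/\Lambda$.

Let $\omega=(\omega_y)_{y\in\mathbb Z^n}$ be independent and identically distributed, with product probability space $\Omega$. Let $\mathcal T(\omega)$ be a mesh of $\mathbb R^n$ with the following properties.

- **(M1)** $\mathcal T(\omega)$ is $\Lambda$-regular for every $\omega$.
- **(M2)** $\mathcal T(\omega_{\cdot+y})=\mathcal T(\omega)-y$. The cells meeting $Q_y$ are measurable functions of the $\omega_{y'}$ with $|y'-y|\le\Lambda$.
- **(M3)** Each point of $\mathbb R^n$ lies in the interior of a cell with positive probability. In the space-time case below, this is required only for points with $t\in\mathbb Z+\frac12$.

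Here are three examples. In each, the displacements are independent and have a density, so that the points in (M3) almost surely avoid all facets.

1. Take any periodic simplicial mesh and displace its vertices by at most a small fixed fraction of the mesh size. Periodic copies of a vertex use the same law.
2. Take the Voronoi mesh of the points $y+\omega_y$, where $|\omega_y|_\infty\le a<\frac12$.
3. Take a periodic simplicial space-time mesh of the slabs $j<t<j+1$, with vertices at integer times. Displace the vertices as in 1, but in space only.

Let $D$ be a bounded Lipschitz polyhedron in $\mathbb R^n$ or in the torus $\mathbb R^n/\mathbb Z^n$. The whole torus is allowed. On the torus we take $1/h\in\mathbb N$ and repeat the $\omega_y$ periodically.

Let $\mathcal T_h$ be a random mesh of $D$ such that $h^{-1}\mathcal T_h$ is $\Lambda$-regular and $\mathcal T_h$ agrees with $h\mathcal T$ at distance greater than $\Lambda h$ from $\partial D$. The cells near $\partial D$ are otherwise arbitrary. Let $V_h$ be the space of cellwise $\mathcal P_p$ functions, and $\Pi$ the $L^2$ projection onto it.

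### 2.2 The scheme

Consider
$$\operatorname{div}(\beta u-\varepsilon M\nabla u)+\sigma u=f\quad\text{in }D,$$
with $\beta$ bounded and globally Lipschitz, $\sigma\in L^\infty$, and $\varepsilon\ge0$. There are two cases.

- *Stationary:* $M=I$.
- *Space-time:* $x_1=t$, $\beta_1\equiv1$ and $M=\operatorname{diag}(0,1,\dots,1)$. Then $D$ describes a deforming spatial domain.

Gradients are taken cellwise. On a facet $F$ with unit normal $\nu$ pointing from $K^+$ to $K^-$, put
$$[v]=v^+-v^-,\qquad \{v\}=\tfrac12(v^++v^-),\qquad \beta_\nu=\beta\cdot\nu,\qquad q_v=\varepsilon M\nabla v\cdot\nu .$$
On $\partial D$, the normal points outward, $v^-=0$ and $q_v^-=q_v^+$.

Let $\tau=\beta_s+\gamma\varepsilon m_F/h$, where $m_F=1$ if $M\nu\ne0$ and $m_F=0$ otherwise. On interior facets we use throughout either $\beta_s=|\beta_\nu|$ or $\beta_s=\sup_F|\beta_\nu|$. On $\partial D$ we use $\beta_s=|\beta_\nu|$. The penalty $\gamma\ge\gamma_0(n,p,\Lambda)$ is fixed. For $\vartheta\in\{0,1\}$ define
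$$k(v,w)=-\int_D v\,\beta\cdot\nabla w+\sum_F\int_F\beta_\nu\{v\}[w],$$
$$s(v,w)=\varepsilon\int_DM\nabla v\cdot\nabla w+\sum_F\int_F\Big(\frac\tau2[v][w]-\{q_v\}[w]-\{q_w\}[v]-\frac{\vartheta[q_v]}{2\tau}\big(\beta_\nu[w]+[q_w]\big)\Big).$$
The last term is omitted where $\varepsilon m_F=0$. With $a(v,w)=k(v,w)+s(v,w)+(\sigma v,w)$, the discrete solution $u_h\in V_h$ is defined by
$$a(u_h,w)=(f,w)+\int_{\partial D}u\,\big(\tfrac12(\tau-\beta_\nu)w-q_w\big)\qquad(w\in V_h).\tag{2.1}$$
The right side involves only $f$ and the inflow or Dirichlet data. By integration by parts it equals $a(u,w)$.

For $\vartheta=0$ and $\beta_s=|\beta_\nu|$ this is the upwind interior penalty method. If also $\varepsilon=0$, it is the original method of Reed and Hill.

For $\vartheta=1$ and $\beta_s=\sup_F|\beta_\nu|$, the interior terms are those of the HDG form of [WR]. Indeed, with facet functions $\hat v,\hat w$, the facet terms of that form are
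$$\sum_\pm\int_F\big(\pm\beta_\nu\hat v+\tau(v^\pm-\hat v)\mp q_v^\pm\big)(w^\pm-\hat w)\mp q_w^\pm(v^\pm-\hat v).$$
Varying $\hat w$ gives $\hat v=\{v\}-[q_v]/(2\tau)$, and substitution gives the facet terms of $k+s$.

### 2.3 Main theorems

We use three assumptions, with constants $\mu\ge0$ and $c_0>0$.

- **(P)** $0\le\varepsilon\le\Lambda h\,(h+\min_{\bar D}|\beta|)$.
- **(W)** The weight $\theta\ge0$ is Lipschitz and satisfies $\beta\cdot\nabla\theta\le\mu\theta$. It vanishes at those points of the faces of $\partial D$ where $|\beta_\nu|<c_0$.
- **(S)** $\sigma+\frac12\operatorname{div}\beta+\beta\cdot\nabla\psi\ge\mu+c_0$ for some Lipschitz function $\psi$.

On the whole torus, or if $|\beta_\nu|\ge c_0$ on $\partial D$, we may take **$\theta\equiv1$ and $\mu=0$**. Then (S) is the usual stability condition. In the space-time case, (P) holds whenever $\varepsilon\le\Lambda h$, and (S) always holds with $\psi$ a large multiple of $t$.

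**Theorem 1.** *Assume (M1)–(M3), (P), (W) and (S). There are $h_0,C>0$, independent of $h$, $\varepsilon$ and $u$, such that for $h\le h_0$ the scheme (2.1) is uniquely solvable and*
$$\mathbb E\,\|\theta(u-u_h)\|_D^2\le C\,h^{2p+2}\,\|u\|_{W^{p+2,\infty}(D)}^2 .$$

The next theorem treats a spatial mesh that is drawn once and then kept.

**Theorem 2.** *Let $M=I$, let $\beta$ and $\sigma$ be independent of time, and assume (M1)–(M3), (P) and (W). Let $u\in C^1([0,T];W^{p+2,\infty}(D))$ solve $\partial_tu+\operatorname{div}(\beta u-\varepsilon\nabla u)+\sigma u=f$. Let $u_h$ solve (2.1) with $(\partial_tu_h,w)$ added on the left, and $u_h(0)=\Pi u(0)$. Then for $h\le h_0$,*
$$\mathbb E\sup_{t\le T}\|\theta(u-u_h)(t)\|_D^2\le C_T\,h^{2p+2}\,\|u\|^2_{C^1([0,T];W^{p+2,\infty})}.$$

The order is that of best approximation and cannot be improved. By Markov's inequality, the probability that the error exceeds $\lambda h^{p+1}$ is $O(\lambda^{-2})$. In particular, an error of Peterson's size $h^{p+1/2}$ has probability $O(h)$.

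**Scope.** For $\varepsilon=0$ the upwind scheme commutes with smooth changes of variables. Applying the theorems to the pulled-back problem therefore covers curved domains and smoothly graded meshes. Time-dependent velocities are covered only on meshes that are random in time as well, as in Example 3. We do not treat the multilinearly mapped hexahedra of [WR]. We also make no claim of unweighted optimal order up to a characteristic boundary.

## 3. Deterministic estimates

Until Section 7 we rescale so that $h=1$. In this section the mesh is any $\Lambda$-regular mesh of $\mathbb R^n$ or of the rescaled domain, and
$$|\beta|+\varepsilon\le C_*,\qquad \operatorname{Lip}\beta\le\delta\le1.\tag{3.1}$$
Constants $c,C$ are independent of $\delta$ and $\varepsilon$. We use polynomial inverse and trace inequalities freely.

For $w\in L^2$ write $W=\Pi w$. Extend the scheme to all of $L^2$ by
$$(Lv,w)=(k+s)(\Pi v,\Pi w)+((I-\Pi)v,w).$$
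The operators $\Pi$ and $L-I$ have bounded integral kernels supported in $|x-x'|\le C$. Define the dissipation by
$$d^0_K(w)=\|w-W\|_K^2+\varepsilon\|M\nabla W\|_K^2+\int_{\partial K}\tau[W]^2,\qquad d_K(w)=d_K^0(w)+\delta\|w\|_K^2,$$
and put $d^0=\sum_Kd_K^0$ and $d=\sum_Kd_K$. For piecewise smooth $v$ let
$$r_v(w)=\sum_F\int_F\beta_\nu\{v\}[W]+s(v,W).$$
By this definition and by integration by parts,
$$(k+s)(v,W)=r_v(w)-(v,\beta\cdot\nabla W),\qquad k(v,W)+k(W,v)=\int(\operatorname{div}\beta)\,vW.\tag{3.2}$$

**Lemma 3.**

(a) *$(Lw,w)\ge c\,d^0(w)+\frac12\int(\operatorname{div}\beta)W^2$.*

(b) *Each cell or facet term of $r_v(w)$, $s(v,W)$ and $s(W,v)$ is bounded by $C\max_K\|v\|_{W^{1,\infty}(K)}\sum_Kd_K(w)^{1/2}$. Here $K$ runs over the one or two cells involved.*

(c) *For Lipschitz $g$, the commutator $[g,L]=gL-Lg$ satisfies*
$$\Big|([g,L]w,w)+\int(\beta\cdot\nabla g)w^2\Big|\le C\|\nabla g\|_\infty\Big({\sum}'d_K(w)\Big)^{1/2}\Big({\sum}'\|w\|_K^2\Big)^{1/2}.$$
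*The sums run over the cells within distance $C$ of $\operatorname{supp}\nabla g$.*

(d) *$\|\beta\cdot\nabla W\|^2\le C\big(d(w)+\min(\|Lw\|^2,\|L^*w\|^2)\big)$.*

(e) *Extend $W$ by zero outside the domain. For every point $y$ and every $N\ge1$,*
$$\int_{B_N(y)}\operatorname*{ess\,sup}_{|t|\le N}|W(x+t\beta(y))-W(x)|^2dx\le C_N\sum_{K\subset B_{C_N}(y)}\big(d_K(w)+\|\beta\cdot\nabla W\|_K^2\big).$$

*Proof.* (a) Since $|\beta_\nu|\le\tau$, the facet integrand of $s(W,W)$ is at least $\frac\tau4[W]^2-C\sum_\pm(q_W^\pm)^2/\tau$. Moreover $q_W^2/\tau\le\varepsilon|M\nabla W|^2/\gamma$. Take $\gamma_0$ large and use (3.2).

(b) This follows term by term from $|\beta_\nu|\le\tau\le C$, $|q_v|\le C\tau|\nabla v|$, and $|q_W|\le Cd_K(w)^{1/2}$ on $\partial K$.

(c) We may assume that $|\nabla g|\le1$ and that $w$ has compact support. Put $Y=\Pi(gw)$. Since $I-\Pi$ is symmetric,
$$([g,L]w,w)=(k+s)(W,Y)-(k+s)(Y,W).$$
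Each cell or facet term of $s(W,Y)-s(Y,W)$ is unchanged when a constant is added to $g$. In estimating it we may therefore assume $|g|\le C$ nearby, and (b) gives the required bound.

For $k$, write $Y=gW+e$. Since $g$ is continuous,
$$k(W,gW)-k(gW,W)=-\int(\beta\cdot\nabla g)W^2 .$$
Replacing $W^2$ by $w^2$ costs at most $C\sum'\|w-W\|_K\|w\|_K$.

Let $g_K,\beta_K$ be values of $g,\beta$ at a point of $K$. On $K$,
$$e=\Pi((g-g_K)w)-(g-g_K)W,\qquad \Pi e=\Pi((g-g_K)(w-W)).$$
Hence $\|e\|_{L^\infty(K)}\le C\|w\|_K$ and $\|\Pi e\|_K\le C\|w-W\|_K$. By (3.2),
$$k(W,e)-k(e,W)=\int(\operatorname{div}\beta)We+2\int e\,\beta\cdot\nabla W-2\sum_F\int_F\beta_\nu\{e\}[W].$$
The first and last terms obey the required bound. So does the middle one, because
$$\int_Ke\,\beta\cdot\nabla W=\int_K(\Pi e)\,\beta_K\cdot\nabla W+O(\delta\|w\|_K^2).$$
All error terms vanish where $g$ is constant on the cells involved.

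(d) Let $v=\Pi(\beta\cdot\nabla W)$, so that $\|v-\beta\cdot\nabla W\|\le C\delta\|w\|$. By (3.2) and (b), both $-(v,L^*w)$ and $(Lw,v)$ equal $\|v\|^2+O(\|v\|\,d(w)^{1/2})$.

(e) Let $b=\beta(y)$. By convexity, almost every segment $\{x+tb:|t|\le N\}$ crosses at most $C_N$ facets. The squared variation of $W$ along it is thus at most $C_N\big(\int|b\cdot\nabla W|^2dt+\sum[W]^2\big)$. Integrating in $x$ gives
$$C_N\Big(\sum_K\|b\cdot\nabla W\|_K^2+\sum_F\int_F|b\cdot\nu|[W]^2\Big),$$
with sums over the cells and facets near $y$. On these $|b-\beta|\le C_N\delta$, which proves the claim. ∎

Suppose $|\nabla g|\le\kappa\le1$. Expanding the kernel gives $e^gLe^{-g}=L+[g,L]+O(\kappa^2)$ in operator norm. Parts (a) and (c) then yield
$$(e^gLe^{-g}w,w)\ge c\,d^0(w)+\int\Big(\tfrac12(\operatorname{div}\beta)W^2-(\beta\cdot\nabla g)w^2\Big)-C(\kappa^2+\kappa\delta^{1/2})\|w\|^2.\tag{3.3}$$

## 4. The corrector and the operator-valued weight

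In Sections 4–6 the mesh is $\mathcal T(\omega)$ on $\mathbb R^n$. We use (M3) only for points with $x_1\in\mathbb Z+\frac12$. In addition to (3.1), assume
$$\beta_1\ge1,\qquad|\nabla^{p+1}u|\le1,\qquad|\nabla^{p+2}u|\le\delta,\qquad \operatorname{diam}\operatorname{supp}u\le8/\delta.\tag{4.1}$$
Put $A=L+n\delta I$, and let $r\in L^2$ represent the functional $r_{\Pi u-u}$. Since $\|\Pi u-u\|_{W^{1,\infty}(K)}\le C$, we have $\|r\|_{Q_y}\le C$ and $\|r\|\le C\delta^{-n/2}$.

**Proposition 4.** *There are $\delta_0,C>0$ such that, for $\delta\le\delta_0$, there exist a random $\chi$ and a deterministic $\rho$ with*
$$A\chi+\rho=r,\qquad\sup_y\mathbb E\|\chi\|_{Q_y}^2\le C,\qquad\|\rho\|\le C\delta^{1-n/2}.$$

The energy method alone would bound $\chi$ only by $\delta^{-1/2}$ on average. This factor is the missing half order. The proof of the proposition occupies Sections 4–6.

### 4.1 Preliminaries

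Define the transport defect
$$T_N(w)=\sum_{y\in\mathbb Z^n}\sup_{|t|\le N}\|w(\cdot+t\beta(y))-w\|^2_{B_N(y)}.$$
Since $|\operatorname{div}\beta|\le n\delta$, Lemma 3 gives
$$(Aw,w)\ge c\,d(w),\qquad T_N(w)\le C_N\big(d(w)+\min(\|Aw\|^2,\|A^*w\|^2)\big).\tag{4.2}$$
Apply (3.3) with $g=-\kappa x_1$. It shows that there is $\kappa_0>0$ with
$$(e^{-\kappa x_1}Ae^{\kappa x_1}w,w)\ge\tfrac\kappa2\|w\|^2\qquad(0<\kappa\le\kappa_0).\tag{4.3}$$
So $A$ is bounded and coercive on $L^2(e^{-2\kappa x_1}dx)$, and $A^*$ is bounded and coercive on $L^2(e^{2\kappa x_1}dx)$. On functions that also lie in $L^2$, these weighted inverses agree with the $L^2$ inverses. Indeed, for small $t$ the Neumann series $t\sum_j(I-tA)^j$ converges in both spaces, and likewise for $A^*$.

Fix an integer $R\ge n$ so large that:

- the kernels of $\Pi$ and $L-I$ at $(x,x')$ vanish for $|x-x'|>R/4$;
- these kernels, $r(x)$, and the forms $d_K$ with $x\in K$ depend only on the $\omega_y$ with $|y-x|\le R/4$;
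- the cells in Lemma 3(c) lie within $R/4$ of $\operatorname{supp}\nabla g$.

We call $(\omega_y)_{y_1=j}$ *layer $j$*. For real $s$, let $E_{\ge s}$ and $E_{\le s}$ be the conditional expectations given the layers $j\ge s$ and $j\le s$.

We use the Hoeffding decomposition [ES]. It is an orthogonal decomposition $L^2(\Omega)=\bigoplus_SH_S$ over the finite sets $S\subset\mathbb Z^n$. Conditioning on $(\omega_y)_{y\in I}$ is the projection onto $\bigoplus_{S\subset I}H_S$. In particular, all these conditional expectations commute.

Let $\mathcal H=L^2(\mathbb R^n\times\Omega)$, with inner product $\langle\cdot,\cdot\rangle$. Let $P$ be the orthogonal projection given by $Pw=\mathbb E\int_{Q_y}w$ on $Q_y$. By (4.2), $A+P$ is coercive on $\mathcal H$. We **define**
$$\chi=(A+P)^{-1}r,\qquad\rho=P\chi .$$

### 4.2 A Poincaré inequality

The following quantity measures the dependence of $w(x)$ on distant layers:
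$$\Gamma(w)=\mathbb E\int|(I-E_{\le x_1+R+1})w(x)|^2+|(I-E_{\ge x_1-R-1})w(x)|^2\,dx .$$

**Lemma 5.** *For $w\in\mathcal H$,*
$$\|w\|_{\mathcal H}^2\le C\big(\Gamma(w)+\mathbb E\,d(w)+\|Pw\|_{\mathcal H}^2+\|Aw\|_{\mathcal H}^2\big).$$

*Proof. The fluctuation.* Since $E_{\le x_1-1}E_{\ge x_1+1}=\mathbb E$, we have in $L^2(\Omega)$
$$\|w(x)-\mathbb Ew(x)\|\le\|(I-E_{\le x_1-1})w(x)\|+\|(I-E_{\ge x_1+1})w(x)\|.$$
For $x\in Q_y$ put $x'=x-(R+2)\beta(y)$. Then $x_1'+R+1\le x_1-1$, so the first term is at most
$$\|w(x)-w(x')\|+\|(I-E_{\le x_1'+R+1})w(x')\|.$$
The second term is treated in the same way, using $x+(R+2)\beta(y)$. The translated cubes have bounded overlap, and therefore
$$\|w-\mathbb Ew\|_{\mathcal H}^2\le C\big(\Gamma(w)+\mathbb E\,T_{R+2}(w)\big).\tag{4.4}$$

*The mean.* Let $v=\mathbb Ew$. By (M3), periodicity of the law and compactness, there is $\varrho>0$ with the following property. Whenever $x_1\in\mathbb Z+\frac12$, the ball $B_\varrho(x)$ lies in a single cell with probability at least $\varrho$. On that event $\Pi v$ is a polynomial on the ball. Since $v$ is deterministic,
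$$\inf_{\pi\in\mathcal P_p}\|v-\pi\|^2_{B_\varrho(x)}\le\varrho^{-1}\,\mathbb E\|v-\Pi v\|^2_{B_\varrho(x)}.$$

Fix $y$, and put $b=\beta(y)$ and $Q^*=y+[0,p+1]^n$. Let $J$ be the projection along $b$ onto the hyperplane $x_1=y_1+\frac12$. Let $U$ be the $\varrho/2$-neighbourhood of $JQ^*$.

Cover $U$ by the balls of radius $\varrho$ centred on a $\varrho/4$-net of $JQ^*$ of bounded cardinality. Compare the approximating polynomials on the overlaps of neighbouring balls, using equivalence of norms on $\mathcal P_p$. This gives a single $\pi\in\mathcal P_p$ with
$$\|v-\pi\|_U^2\le C\,\mathbb E\|v-\Pi v\|^2_{B_C(y)}.$$

Let $\bar v(x)$ be the mean of $v$ on the segment $\{Jx+tb:|tb|\le\varrho/2\}$, and define $\bar\pi\in\mathcal P_p$ in the same way. Then
$$\|\bar v-\bar\pi\|_{Q^*}\le C\|v-\pi\|_U,\qquad\|v-\bar v\|_{Q^*}\le C\sup_{|t|\le C}\|v(\cdot+tb)-v\|_{Q^*}.$$

An element of $\mathcal P_p$ with zero mean on all $(p+1)^n$ lattice cubes of $Q^*$ is zero. Indeed, its mean over a translated unit cube is a polynomial in the translation with the same leading part, and it vanishes on a tensor grid with $p+1$ points in each direction. Hence $\|\bar\pi\|_{Q^*}\le C\|P\bar\pi\|_{Q^*}$, and so
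$$\|v\|_{Q^*}\le C\big(\|Pv\|_{Q^*}+\|v-\bar\pi\|_{Q^*}\big).$$
Summing squares over $y$ gives
$$\|v\|^2\le C\big(\|Pw\|^2_{\mathcal H}+T_C(v)+\mathbb E\|v-\Pi v\|^2\big).$$
By Jensen's inequality $T_C(v)\le\mathbb E\,T_C(w)$. Also $\mathbb E\|v-\Pi v\|^2\le2\,\mathbb E\,d(w)+2\|w-v\|_{\mathcal H}^2$. We conclude with (4.4) and (4.2). ∎

### 4.3 The weight

Let $\varphi(t)=\min(1,\max(t,0))$. For $s\in\mathbb Z$ put
$$g_s^+(x)=\varphi(s-R-x_1),\qquad g_s^-(x)=-\varphi(x_1-s-R),$$
$$\Delta_s^+=I-E_{\le s},\qquad\Delta_s^-=I-E_{\ge s}.$$
Define a self-adjoint operator on $L^2(\Omega)$ by
$$G(x)=\sum_{s\in\mathbb Z}\sum_\pm g_s^\pm(x)\,\Delta_s^\pm .$$
It vanishes on constants. If $S\neq\emptyset$ has lowest layer $i$ and highest layer $j$, then $G(x)$ acts on $H_S$ as multiplication by
$$(j-R-x_1)_+-(x_1-i-R)_+.\tag{4.5}$$
In particular $\|G(x)-G(x')\|\le2|x-x'|$, and $GP=PG=0$. Call $v\in\mathcal H$ *local* if $v(x)$ depends only on the layers within $R$ of $x_1$. Then $Gv=0$. The function $r$ is local.

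Suppose $g_s^\pm(x)$ or $g_s^\pm(x')$ is nonzero. Then the kernel of $A$ at $(x,x')$ is measurable with respect to the layers on which $\Delta_s^\pm$ conditions. It therefore commutes with $\Delta_s^\pm$. Consequently it commutes with $G(x)$ and $G(x')$.

Thus $A_\alpha=e^{\alpha G}Ae^{-\alpha G}$ is the bounded operator obtained by multiplying the kernel of $A$ by $e^{\alpha(G(x)-G(x'))}$. For $0\le\alpha\le1$,
$$A_\alpha=A+\alpha[G,A]+O(\alpha^2),\qquad\|[G,A]\|\le C.$$

**Lemma 6 (spectral gap).** *There is $\alpha_0>0$ such that*
$$\|(A_\alpha+P)w\|_{\mathcal H}\ge c\,\alpha\|w\|_{\mathcal H}\qquad(0<\alpha\le\alpha_0,\ w\in\mathcal H).$$

*Proof.* All norms are those of $\mathcal H$. By the commutation just described,
$$\langle[G,A]w,w\rangle=\sum_{s,\pm}\big\langle[g_s^\pm,A]\Delta_s^\pm w,\Delta_s^\pm w\big\rangle .$$
Apply Lemma 3(c) to each term. We have $-\beta\cdot\nabla g_s^\pm=\beta_1\ge1$ on the unit slab $\operatorname{supp}\nabla g_s^\pm$. So the main terms add up to at least $\Gamma(w)$.

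The nonnegative quadratic forms $\sum'd_K$ and $\sum'\|\cdot\|_K^2$ in the error term depend only on the layers on which $\Delta_s^\pm$ conditions. By orthogonality, their expectations at $\Delta_s^\pm w$ are at most their expectations at $w$. Summing over $s$,
$$\langle[G,A]w,w\rangle\ge\Gamma(w)-C(\mathbb E\,d(w))^{1/2}\|w\|.$$
With (4.2) and Young's inequality, this gives
$$\langle(A_\alpha+P)w,w\rangle\ge c\alpha\big(\Gamma(w)+\mathbb E\,d(w)+\|Pw\|^2\big)-C\alpha^2\|w\|^2 .$$
Let $X=\|(A_\alpha+P)w\|$. Then $\|Aw\|\le X+\|Pw\|+C\alpha\|w\|$, so Lemma 5 yields
$$\|w\|^2\le C\big(\alpha^{-1}X\|w\|+\alpha\|w\|^2+X^2\big).$$
For small $\alpha$ the middle term is absorbed, and the claim follows. ∎

**Lemma 7.** *For $0<\alpha\le\alpha_0$ and all $y\in\mathbb Z^n$, $s\in\mathbb Z$,*
$$\|e^{\alpha G}\chi\|_{\mathcal H}\le C_\alpha\delta^{-n/2},\qquad\mathbb E\|E_{\ge s}\chi\|^2_{Q_y}\le C_\alpha e^{2\alpha(y_1-s)_+}.$$
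*In particular $\|\mathbb E\chi\|_{Q_y}\le C$ and $|\rho|\le C$.*

*Proof.* We first show that $e^{\alpha G}\chi\in\mathcal H$. Use (4.2) for $\alpha\le c\delta$ and Lemma 6 for larger $\alpha$. Together they show that $A_\alpha+P$ is bounded below by $c\delta$, uniformly for $\alpha\in[0,\alpha_0]$.

Let $G_m$ be the truncation of $G$ to $[-m,m]$. Like $G$, it is $2$-Lipschitz in $x$, commutes with the kernel of $A$, and annihilates local functions.

Suppose $w=e^{\alpha G}\chi\in\mathcal H$, which is true for $\alpha=0$. Conjugating the equation for $\chi$ by $e^{\alpha G_m}$ and letting $m\to\infty$ gives $(A_\alpha+P)w=r$. For small $\eta>0$, the function $w_m=e^{\eta G_m}w$ then satisfies
$$c\delta\|w_m\|_{\mathcal H}\le\|(A_\alpha+P)w_m\|_{\mathcal H}\le\|r\|_{\mathcal H}+C\eta\|w_m\|_{\mathcal H}.$$
For $\eta\le c'\delta$ this bounds $w_m$ uniformly in $m$. By Fatou's lemma, $e^{(\alpha+\eta)G}\chi\in\mathcal H$. Finitely many such steps reach any $\alpha\le\alpha_0$.

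Lemma 6 now gives the first estimate. To localize it, put $w_y=e^{-\eta|x-y|}w$. Then
$$\|(A_\alpha+P)w_y\|_{\mathcal H}\le\|e^{-\eta|x-y|}r\|_{\mathcal H}+C\eta\|w_y\|_{\mathcal H}.$$
With $\eta$ a small multiple of $\alpha$, Lemma 6 gives $\mathbb E\|e^{\alpha G}\chi\|_{Q_y}^2\le C_\alpha$. By (4.5), $G(x)\ge-(x_1-s)_+$ on the range of $E_{\ge s}$. This proves the second estimate. ∎

## 5. The deterministic remainder

We prove that $\|\rho\|\le C\delta^{1-n/2}$. For a unit coordinate vector $e$, let $\partial_e\phi=\phi(\cdot+e)-\phi$. Let $A^e,r^e,\chi^e$ be the objects built from the translated data $\beta(\cdot+e)$ and $u(\cdot+e)$ on the *same* mesh. By (M2) and uniqueness,
$$P\chi^e=\rho(\cdot+e).$$
Write $\dot A=A^e-A$, $\dot r=r^e-r$ and $\dot\chi=\chi^e-\chi$.

The field $\beta$ enters $k+s$ through the coefficients $\beta$, $\tau$, $\varepsilon m_F\beta_\nu/\tau$ and $\varepsilon^2m_F/\tau$. Since $\tau\ge\max(|\beta_\nu|,\gamma\varepsilon m_F)$, each is a Lipschitz function of $\beta$ in the supremum norm, uniformly in $\varepsilon$. So the kernel of $\dot A$ is $O(\delta)$. By (4.1), each cell or facet term of $\dot r$ also has norm $O(\delta)$.

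Now $(A+P)\dot\chi=\dot r-\dot A\chi^e$. Lemmas 6 and 7 with $\alpha=\alpha_0$ therefore give
$$\|e^{\alpha G}\dot\chi\|_{\mathcal H}\le C\delta^{1-n/2}.$$

Let $\phi\in L^2$ be deterministic and constant on each $Q_y$. Put $\|\phi\|_*=\sum_e\|\partial_e\phi\|+\delta\|\phi\|$. The operators $L^*$ and $\dot A^*$ have finite range and annihilate constants. The same is true of each term of $r$ and $\dot r$. Hence
$$\|A^*\phi\|+\delta^{-1}\|\dot A^*\phi\|\le C\|\phi\|_*,\qquad|(r,\phi)|+\delta^{-1}|(\dot r,\phi)|\le C\delta^{-n/2}\|\phi\|_* .$$
From the equations for $\chi$ and $\dot\chi$,
$$(\rho,\phi)=\langle r,\phi\rangle-\langle\chi,A^*\phi\rangle,$$
$$(\partial_e\rho,\phi)=\langle\dot r,\phi\rangle-\langle\chi^e,\dot A^*\phi\rangle-\langle\dot\chi,A^*\phi\rangle .$$
The functions $A^*\phi$ and $\dot A^*\phi$ are local. We may therefore apply $e^{\alpha G}$ to $\chi$, $\chi^e$ and $\dot\chi$ without changing these pairings. It follows that
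$$\delta|(\rho,\phi)|+|(\partial_e\rho,\phi)|\le C\delta^{1-n/2}\|\phi\|_* .$$

Finally, choose $\phi$ to solve the lattice equation $\delta^2\phi+\sum_e\partial_e^*\partial_e\phi=\rho$. Plancherel's theorem gives $\delta\|\phi\|_*+\|\partial_e\phi\|_*\le C\|\rho\|$. Thus
$$\|\rho\|^2=\delta^2(\rho,\phi)+\sum_e(\partial_e\rho,\partial_e\phi)\le C\delta^{1-n/2}\|\rho\|,$$
which is the required bound.

## 6. The variance of the corrector

We first turn Lemma 7 into an almost sure bound.

**Lemma 8.** *Almost surely, $\|E_{\ge s}\chi\|_{Q_y}\le Ce^{\kappa_0|y_1-s|/2}$ for all $s\in\mathbb Z$ and $y\in\mathbb Z^n$.*

*Proof.* Obtain $\tilde\omega$ from $\omega$ by resampling the layers $\ge s$ independently, and use tildes for the corresponding objects. Since $\rho$ is deterministic,
$$A(\chi-\tilde\chi)=S,\qquad S=r-\tilde r-(A-\tilde A)\tilde\chi .$$
The functions $r-\tilde r$ and $(A-\tilde A)v$, for any $v$, are supported in $x_1\ge s-R$.

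Let $\kappa=\kappa_0/4$. By (4.3) there are constants $t>0$ and $\lambda<1$ such that $I-tA$ has norm at most $\lambda$ on $L^2(e^{-2\kappa x_1}dx)$. Hence
$$\chi-\tilde\chi=t\sum_{j\ge0}(I-tA)^jS .$$
On $Q_y$, the $j$th term is an affine function of $\tilde\chi$ restricted to $B^j=B_{(j+2)R}(y)$. Its coefficients depend only on the layers $\ge s_j$ of $\omega$ and $\tilde\omega$, where $s_j=\min(s,\,y_1-(j+3)R)$.

Integrating out the layers $<s_j$ therefore simply replaces $\tilde\chi$ by $\tilde\chi_j=(E_{\ge s_j}\chi)(\tilde\omega)$. The resulting term has $L^2(Q_y)$ norm at most
$$C\lambda^je^{\kappa|y_1-s|}\big((j+1)^{n/2}+\|\tilde\chi_j\|_{B^j}\big).$$

Now condition on the layers $\ge s$ of $\omega$. These are independent of $\tilde\omega$. By Lemma 7,
$$\|E_{\ge s}\chi-\mathbb E\chi\|_{Q_y}\le C_\alpha e^{(\kappa+\alpha)|y_1-s|}\sum_j\lambda^j(j+1)^{n/2}e^{2\alpha Rj}.$$
Choose $\alpha\le\min(\kappa,\alpha_0)$ with $\lambda e^{2\alpha R}<1$. ∎

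Fix a deterministic $\phi$ with $\|\phi\|=1$, supported in a unit cube, and let $z=(A^*)^{-1}\phi$. By (4.3), the $L^2$ norm of $z$ on that cube is bounded. So (4.2) gives
$$d(z)\le C(z,\phi)\le C,\qquad T_N(z)\le C_N.\tag{6.1}$$
The next lemma says that $z$ depends very little on the upstream mesh.

**Lemma 9.** *If $\delta\le\delta_0$, then*
$$\sum_{s\in\mathbb Z}\mathbb E\int_{x_1\ge s-4R}e^{2\kappa_0(x_1-s)}\,|(I-E_{\ge s})z|^2\,dx\le C .$$

*Proof.* Fix $s$. Let $\hat z$ be the dual solution after resampling the layers $<s$, and let $w=z-\hat z$. Then $(I-E_{\ge s})z=\mathbb E[w\,|\,\omega]$, and $A^*w=0$ on $x_1\ge s+R$. Put $X_s=\|w\|_{\{|x_1-s|\le4R\}}$.

The function $A^*(w1_{x_1\ge s})$ is supported in $|x_1-s|\le R$ and has norm at most $CX_s$. By (4.3),
$$\|e^{\kappa_0(x_1-s)}w\|_{\{x_1\ge s\}}\le CX_s.\tag{6.2}$$
It therefore suffices to prove that $\sum_s\mathbb EX_s^2\le C$.

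Let $N\ge4R$, and translate each cube $Q_y$ of the slab $|x_1-s|\le4R$ by $N\beta(y)$. The translates lie in $x_1\ge s+N-4R$. If $N\delta\le\frac12$, their overlap is bounded independently of $N$. By (6.2),
$$X_s^2\le Ce^{-2\kappa_0N}X_s^2+C\,T_{N,s}(z)+C\,T_{N,s}(\hat z),$$
where $T_{N,s}$ is the part of the sum $T_N$ with $|y_1-s|\le4R$.

Fix $N$ so that the first coefficient is at most $\frac12$, and set $\delta_0=1/(2N)$. Take expectations and sum over $s$. Since $z$ and $\hat z$ have the same law, (6.1) finishes the proof. ∎

**Lemma 10.** *If $\delta\le\delta_0$, then $Z=(\chi,\phi)$ satisfies $\operatorname{Var}Z\le C$.*

*Proof.* Fix $y$, and use primes for the objects obtained by resampling the single variable $\omega_y$. For $m\ge0$, let $\mathcal E_m$ integrate out the layers $<y_1-m$. We have
$$\operatorname{Var}Z\le\sum_y\mathbb E\,|\mathcal E_0(Z-Z')|^2.\tag{6.3}$$
To see this, integrate $\mathcal E_0(Z-Z')$ over $\omega_y'$. What remains is the sum of the Hoeffding components of $Z$ whose index set contains $y$ in its lowest layer. Every nonconstant component occurs for at least one $y$.

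Since $Z=(r-\rho,z)$ and $Z'=(r'-\rho,z')$,
$$Z-Z'=(\chi,v_y)+(r-r',z'),\qquad v_y=A^*(z-z')=(A'-A)^*z'.$$
The function $v_y$ is supported in $B_R(y)$.

Resampling $\omega_y$ does not change $E_{\ge y_1+1}z$. Lemma 9 therefore gives
$$\sum_y\mathbb E\|z-z'\|^2_{B_{2R}(y)}\le4\sum_y\mathbb E\|(I-E_{\ge y_1+1})z\|^2_{B_{2R}(y)}\le C.\tag{6.4}$$
Only cells and facets near $y$ contribute to $r-r'$. By Lemma 3(b),
$$|(r-r',z')|^2\le C\Big(\sum_{K\subset B_R(y)}d_K(z)+\sum_{K'\subset B_R(y)}d'_{K'}(z')+\|z-z'\|^2_{B_{2R}(y)}\Big).$$
By (6.1) and (6.4), these terms contribute at most $C$ to (6.3).

It remains to treat $(\chi,v_y)$. Decompose $v_y=\sum_{m\ge2R}v_y^m$, where
$$v_y^{2R}=\mathcal E_{2R}v_y,\qquad v_y^m=(\mathcal E_m-\mathcal E_{m-1})v_y\quad(m>2R).$$
For $m\ge2R$, the operator $\mathcal E_m$ commutes with $1_{B_R(y)}A^*$. Hence
$$\mathbb E\|(I-\mathcal E_m)v_y\|^2\le C\,\mathbb E\|(I-E_{\ge y_1-m})z\|^2_{B_{2R}(y)}.$$
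Together with Lemma 9 and (6.4), this shows that
$$\sum_y\mathbb E\|v_y^m\|^2\le Ce^{-2\kappa_0m}\qquad(m\ge2R).$$

Since $\mathcal E_mv_y^m=v_y^m$, Lemma 8 gives
$$|\mathcal E_0(\chi,v_y^m)|=|\mathcal E_0(E_{\ge y_1-m}\chi,v_y^m)|\le Ce^{\kappa_0m/2}\,\mathcal E_0\|v_y^m\|.$$
By Minkowski's inequality,
$$\Big(\sum_y\mathbb E|\mathcal E_0(\chi,v_y)|^2\Big)^{1/2}\le C\sum_me^{\kappa_0m/2}e^{-\kappa_0m}\le C .\qquad∎$$

**Proof of Proposition 4.** Only the bound on $\chi$ remains. Applying $I-\Pi$ to $A\chi+\rho=r$ gives
$$(1+n\delta)(I-\Pi)\chi=-(I-\Pi)\rho .$$
So $\|(I-\Pi)\chi\|_K\le C$ on every cell.

Fix a deterministic grid of cubes so fine that every cell $K$ contains one of them, say $Q'$. Let $(\phi_l)$ be an orthonormal basis of $\mathcal P_p(Q')$, extended by zero. Then
$$\|\Pi\chi\|_K^2\le C\|\Pi\chi\|_{Q'}^2\le C+C\sum_l(\chi,\phi_l)^2 .$$
Thus $\|\chi\|_{Q_y}^2$ is bounded by a constant plus a bounded number of terms $C(\chi,\phi)^2$ with deterministic $\phi$. By Lemmas 7 and 10, each has bounded expectation. ∎

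## 7. Proofs of the theorems

We return to mesh size $h$. Let $L_h$ be the operator on $L^2(D)$ with
$$(L_hv,w)=(k+s)(\Pi v,\Pi w)+h^{-1}((I-\Pi)v,w),$$
and put $\mathcal L_h=L_h+\Pi\sigma\Pi$. Under rescaling, $hL_h$ becomes the operator $L$ of Section 3, with $\delta=Ch$ and diffusion coefficient $\varepsilon/h\le C$.

### Proof of Theorem 1

Extend $u$ beyond $D$ by a bounded extension operator, and normalize so that $\|u\|_{W^{p+2,\infty}}\le1$.

**Step 1: stability.** Let $\theta_h=\theta+Hh^{1/2}$, with $H$ a constant, and let $g=\log\theta_h-\psi$. By (W), $-\beta\cdot\nabla g\ge\beta\cdot\nabla\psi-\mu$.

After rescaling, $g$ has Lipschitz constant $\kappa\le C(h+h^{1/2}/H)$. Take $H$ large and then $h$ small. The error $C(\kappa^2+\kappa\delta^{1/2})$ in (3.3) is then at most $c_0h/4$. Conjugating the reaction term $h\Pi\sigma\Pi$ changes it by $O(h\kappa)$. Replacing $W^2$ by $w^2$ in the zeroth-order terms costs $Ch\,d^0(w)^{1/2}\|w\|$. Both are absorbed, and (S) gives
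$$(e^g\mathcal L_he^{-g}w,w)\ge\tfrac{c_0}2\|w\|^2.\tag{7.1}$$
In particular, (2.1) is uniquely solvable.

**Step 2: duality.** Put $\eta=\Pi u-u$, $\xi=\Pi u-u_h$ and $X=\|\theta_h\xi\|$. Let $z\in V_h$ solve $\mathcal L_h^*z=\Pi(\theta_h^2\xi)$. The weight $\theta_h$ varies by a bounded factor on each cell. So (7.1) and Lemma 3(a),(d) give
$$\|z/\theta_h\|^2+\|z\|^2+\|L_h^*z\|^2+\varepsilon\|M\nabla z\|^2+\sum_F\int_F\tau[z]^2+h\|\beta\cdot\nabla z\|^2\le CX^2.\tag{7.2}$$

Write $r=r_\eta$. We use Galerkin orthogonality, (3.2), and $\int_K\eta\,\beta_K\cdot\nabla z=0$. These give
$$X^2=a(\xi,z)=a(\eta,z)=r(z)+O(h^{p+1}X).\tag{7.3}$$
Inverse inequalities and (P) also give the crude bound
$$|r(w)|\le Ch^p\int_D(|\beta|+h)|w|\qquad(w\in L^2(D)).\tag{7.4}$$

**Step 3: the boundary.** Let $R_1=\Lambda+2R$, and let $R_2$ be a large constant. Split $z=z_0+z_1+z_2$ cell by cell:

- $z_2$ is the part on the cells within $R_2h$ of the $(n-2)$-dimensional faces of $D$;
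- $z_1$ is the part on the remaining cells within $R_1h$ of $\partial D$;
- $z_0$ is the rest.

We claim that
$$\|z_j\|\le Ch^{1-j/2}X\qquad(j=1,2).\tag{7.5}$$
For $j=2$ this is part of (7.2). For a cell $K$ of $z_1$, let $x_K$ be a nearest boundary point.

If $|\beta_\nu(x_K)|<c_0$, then $\theta_h\le Ch^{1/2}$ on $K$ by (W). By (7.2), such cells contribute at most $ChX^2$ to $\|z_1\|^2$.

Otherwise, for $R_2$ large, every line through $K$ parallel to $\beta(x_K)$ leaves $D$ within distance $Ch$. Apply Lemma 3(e), rescaled, and sum over these cells. By (7.2) they also contribute at most $ChX^2$. This proves (7.5).

For $j=1,2$, the functions $z_j$ and $L_h^*z_j$ are supported in a deterministic union $\Sigma_j$ of cubes $hQ_y$ with $|\Sigma_j|\le Ch^j$. Using (7.4), (7.5) and $\|L_h\|\le C/h$, we get
$$|r(z_j)|\le Ch^{p+1}X,\qquad\|L_h^*z_j\|\le Ch^{-j/2}X.\tag{7.6}$$
Within distance $Rh$ of the support of $z_0$, the mesh is $h\mathcal T$.

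**Step 4: localization.** Let $\ell(x)=c_1|\beta(x)|$, where $c_1$ is a small constant. In particular we require $\ell\le\frac1{100}$ and $\operatorname{Lip}\ell\le\frac1{100}$.

Choose a maximal family of points $x_i\in\bar D$ such that $\ell_i=\ell(x_i)\ge h/\delta_0$ and the balls $B_{\ell_i/10}(x_i)$ are disjoint. Put $B_i=B_{\ell_i}(x_i)$. The balls $\frac12B_i$ cover $\bar D\cap\{\ell\ge h/\delta_0\}$. The balls $4B_i$ have bounded overlap, so $\sum_i\ell_i^n\le C$.

There is therefore a partition of unity $1=\zeta_0+\sum_{i\ge1}\zeta_i$ on $\bar D$ with
$$\operatorname{supp}\zeta_i\subset B_i,\qquad|\nabla\zeta_i|\le C/\ell_i,\qquad|\beta|\le Ch\ \text{ on }\operatorname{supp}\zeta_0 .$$
By (7.4),
$$|r(\zeta_0z_0)|\le Ch^{p+1}X.\tag{7.7}$$

Fix $i\ge1$. We can arrange that $\beta_1\ge\lambda_i$ on $2B_i$, with $\lambda_i$ comparable to $\ell_i$. In the space-time case take $\lambda_i=1$. In the stationary case take $\lambda_i=|\beta(x_i)|/(2\sqrt n)$, and permute and reflect the coordinates. This preserves (M1)–(M3).

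Let $\beta^i$ be $\beta$ composed with the nearest-point projection onto the closed ball $2B_i$. Let $u^i$ be $u$ minus its Taylor polynomial of degree $p$ at $x_i$, multiplied by a standard cutoff equal to $1$ on $2B_i$ and supported in $4B_i$. Then $|\nabla^{p+1}u^i|\le C$ and $|\nabla^{p+2}u^i|\le C/\ell_i$. Moreover $\Pi u^i-u^i=\eta$ on the cells inside $2B_i$.

Consider the data
$$\lambda_i^{-1}\beta^i(hx),\qquad\varepsilon/(h\lambda_i),\qquad h^{-p-1}u^i(hx),\qquad\delta=h/\ell_i\le\delta_0 .$$
By (P) and the smallness of $c_1$, they satisfy (3.1) and (4.1) uniformly in $i$, up to a constant factor in $u^i$. On the torus, we complete the variables near $2B_i$ to an independent family indexed by $\mathbb Z^n$.

Apply Proposition 4 and scale back. We multiply $A$ by $\lambda_i/h$, $\chi$ by $h^{p+1}$, and $r$ and $\rho$ by $\lambda_ih^p$. This gives $A_i,\chi_i,\rho_i$ with
$$r(\zeta_iz_0)=(\chi_i,A_i^*(\zeta_iz_0))+(\rho_i,\zeta_iz_0),$$
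$$\mathbb E\|\chi_i\|^2_{hQ_y}\le Ch^{2p+2+n}\ \text{ for all }y,\qquad\|\rho_i\|^2\le Ch^{2p+2}\ell_i^n.\tag{7.8}$$

**Step 5: conclusion.** Since $z_0\in V_h$, we have on $B_i$
$$A_i^*z_0=L_h^*z-L_h^*z_1-L_h^*z_2+(n\lambda_i/\ell_i)z_0 .$$
The commutator $[A_i^*,\zeta_i]$ acts within $2B_i$. Its norm is at most $C(\lambda_i/h)(h/\ell_i)\le C$.

Sum over $i$, using bounded overlap, (7.2) and (7.6). We obtain $\sum_{i\ge1}|r(\zeta_iz_0)|\le CYX$, where
$$Y^2=\sum_{i\ge1}\Big(\|\rho_i\|^2+\|\chi_i\|^2_{2B_i}+\sum_{j=1}^2h^{-j}\|\chi_i\|^2_{B_i\cap\Sigma_j}\Big).$$
By (7.8) and $|\Sigma_j|\le Ch^j$, we have $\mathbb EY^2\le Ch^{2p+2}$.

Combining this with (7.3), (7.6) and (7.7) gives $X\le C(h^{p+1}+Y)$. Since $\|\eta\|\le Ch^{p+1}$, undoing the normalization yields
$$\mathbb E\|\theta_h(u-u_h)\|^2\le Ch^{2p+2}\|u\|^2_{W^{p+2,\infty}}.\tag{7.9}$$
As $\theta\le\theta_h$, Theorem 1 follows. ∎

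### Proof of Theorem 2

Choose $\lambda$ so large that (S) holds for $\sigma+\lambda$ with $\psi=0$. Let $\mathcal R$ be the Galerkin projection onto $V_h$ for the form $a+\lambda(\cdot,\cdot)$. It is linear and independent of time. So (7.9) applies both to $v=u-\mathcal Ru$ and to $\partial_tv$.

The function $e=u_h-\mathcal Ru\in V_h$ satisfies
$$\partial_te+\mathcal L_he=\Pi(\partial_tv-\lambda v).$$
Multiply by $\theta_h^2e$ and use (7.1) for $\sigma+\lambda$. This gives
$$\frac d{dt}\|\theta_he\|^2\le C\big(\|\theta_he\|^2+\|\theta_hv\|^2+\|\theta_h\partial_tv\|^2\big).$$
Since $u-u_h=v-e$, Gronwall's lemma yields
$$\sup_{t\le T}\|\theta_h(u-u_h)\|^2\le C_T\Big(\|(I-\Pi)u(0)\|^2+\|\theta_hv(0)\|^2+\int_0^T\|\theta_hv\|^2+\|\theta_h\partial_tv\|^2\,dt\Big).$$
Taking expectations and applying (7.9) completes the proof. ∎
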